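\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Guar}{\mathrm{Guar}}
\newcommand{\OPT}{\mathsf{OPT}^*}
\newcommand{\FR}{\mathsf{FR}}
\newcommand{\Mye}{\mathsf{Myerson}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\R}{\mathcal{R}}

\title{Robust Auctions with Anonymous Information beyond Regularity}
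\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who records only clearing prices learns the distribution of the $k$-th highest value, and nothing about individual bidders. Tang and Wang (2026) asked which auction maximizes her worst-case revenue over all independent bidders consistent with these data. For $1<k<n$, they found the answer when the consistent i.i.d.\ distribution is regular above its reserve. We remove regularity. First, among auctions that serve only the $k-1$ highest bidders, we find the exact optimum for every continuous price distribution: a uniform-price auction whose reserve adjusts to the highest losing bid. For $k=2$, this solves the non-discriminatory single-item problem. Second, among all single-item auctions, Myerson's ironed auction for the consistent i.i.d.\ distribution is exactly optimal for every $k\ge3$, provided that ironing is confined to the upper tail of the price distribution. With no condition on ironing, it guarantees a $1-1/k-O(k^{-3/2})$ fraction of the i.i.d.\ optimum, and no auction improves the term $1/k$. A second-price auction with a fixed reserve can lose half of that optimum. For $k=2$, we guarantee two thirds of it. The proofs rest on two new inequalities showing that identical bidders are extremal for joint events involving several order statistics.
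\end{abstract}

\section{Introduction}

Many markets publish what was paid and conceal who bid what. A record of second-price auctions reveals the distribution of the second-highest value. A record of uniform-price auctions for $k-1$ units reveals that of the $k$-th highest value. Exactly one i.i.d.\ model fits such a record, so a seller can estimate it and optimize against it. The same record also fits a vast family of markets with heterogeneous bidders. How much of the predicted revenue can she count on, and with which auction?

\citet{TW} formulated this question as a max-min problem over product distributions. They solved it when the highest or the lowest value is observed. For intermediate order statistics, which are the ones that clearing prices reveal, they proved that the second-price auction with a reserve is optimal if the fitted i.i.d.\ distribution is regular above that reserve. They left the general case as their first open question. Two features make this case both important and difficult.

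\paragraph{Irregularity of the Fitted Model.}
The fitted distribution describes no actual bidder. It summarizes a heterogeneous market, and there is no reason for it to be regular. A gap between two clusters of prices above the reserve already destroys regularity. The i.i.d.\ model then recommends auctions that pool bids or adjust the reserve to the competition, and these can earn twice as much as any fixed reserve.

\paragraph{Dependence between Order Statistics.}
The revenue of a fixed reserve is a sum of functions of single order statistics, so it can be bounded one marginal at a time. This is no longer true of the auctions that irregularity calls for.

\textit{Flexible reserves} earn their revenue when the highest bid is large and, at the same time, the highest losing bid lies in a given range.

\textit{Ironing} earns its revenue from the number of bidders in a pool, and so depends on bids that are ranked below the observed one. Indeed, \citet{TW} give an example in which no auction secures the revenue that ironing predicts.

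\subsection{Main Results}

We show that the fitted model remains a reliable guide without regularity, and we determine the extent to which it can be trusted.

\begin{theorem}[Informal]
Let the seller have $k-1$ units and know the distribution of the $k$-th highest value. If this distribution is continuous, then the uniform-price auction with the flexible reserve of the fitted model is robustly optimal among all non-discriminatory auctions.
\end{theorem}

Here non-discriminatory means that only the $k-1$ highest bidders can be served. The case $k=2$ is that of a seller of one item who has observed second-price auctions and will not pass over the highest bidder. The theorem rests on the inequality
\begin{equation}\label{eq:intro}
\P_{\bF}\bigl[v_{(j)}\ge t,\ v_{(k)}\ge s\bigr]\ \ge\ \P_{\text{i.i.d.}}\bigl[v_{(j)}\ge t,\ v_{(k)}\ge s\bigr]
\qquad (j<k,\ s\le t),
\end{equation}
which we prove for every product distribution $\bF$ whose $k$-th order statistic has the same law as in the i.i.d.\ model. The central lemma of \citet{TW} is the case $s=0$.

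\begin{theorem}[Informal]
Let $k\ge3$ and allow all single-item auctions. Myerson's auction for the fitted model is robustly optimal whenever all of its pools lie in the top $5\%$ of the observed distribution. In every case it guarantees a $1-1/k-O(k^{-3/2})$ fraction of the optimal revenue of the fitted model. No auction can guarantee more than a $1-1/k+O(k^{-3/2})$ fraction in general.
\end{theorem}

Thus ironing is exactly robust as long as the data reach somewhat deeper into the market than the pools do. In terms of the fitted model, it suffices that the expected number of bidders in or above each pool is at most $k-\sqrt{6k}$. In general, the worst-case cost of unknown heterogeneity is $(1+o(1))/k$. The ranking of simple and ironed auctions is therefore reversed for large $k$: the approximation ratio of Myerson's auction tends to $1$, while that of the best fixed reserve tends to $1/2$.

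\begin{theorem}[Informal]
For $k=2$, the better of two explicit auctions guarantees two thirds of the optimal revenue of the fitted model.
\end{theorem}

The previous guarantee was $2-\sqrt2\approx0.586$. It was attained by a fixed reserve and measured against the robust optimum, which is a smaller benchmark. We do not identify the exact optimum among all auctions when pools extend below the upper tail. Section~\ref{sec:tight} shows that it can then be strictly below the optimum of the fitted model.

\subsection{Literature Review}

\paragraph{Anonymous information.}
The closest work is \citet{TW}. We use their model, their comparison of marginals, and their expression of Myerson's revenue in terms of three-valued labels. Their analysis of the lowest value replaces the parameters of two bidders by geometric means, and our Lemma~\ref{lem:pool} builds on that idea. In econometrics, \citet{AH} study what transaction prices identify, and \citet{CLSW} bound the revenue of fixed reserves when bidders are asymmetric. Other robust models of auctions assume identical bidders with an unknown distribution \citep{AB,Anu}, or known marginals with unknown correlation \citep{HL}.

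\paragraph{Auctions without discrimination.}
Offering the highest bidder a price that depends on the losing bids is the lookahead auction of \citet{Ronen}. \citet{CK} call this price a flexible reserve and prove that it is optimal among discrimination-free auctions when the distributions are known. The auction format in Section~\ref{sec:fair} is therefore not new; its robust optimality is. The loss from a fixed anonymous reserve under known distributions is studied by \citet{HR} and \citet{JLTX}.

\paragraph{Heterogeneous Bernoulli trials.}
Extremal problems for sums of independent trials go back to \citet{Hoeffding}, whose method of varying two parameters at a time we follow. \citet{Ma} and \citet{BP} compare a single order statistic of a heterogeneous sample with that of an i.i.d.\ sample. We are not aware of an earlier joint comparison such as~\eqref{eq:intro}.

\section{Preliminaries}

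There are $n$ bidders with independent nonnegative values, drawn from $\bF=F_1\times\dots\times F_n$. The $j$-th highest value is $v_{(j)}$. The seller knows $n$, an index $2\le k\le n$, and the distribution $G$ of $v_{(k)}$. Let $\Pi_k(G)$ be the set of product distributions under which $v_{(k)}\sim G$. Auctions may be randomized. They are dominant-strategy incentive compatible (DSIC) and ex-post individually rational (IR), in expectation over their own randomness. Define
\[
\Guar(\mech):=\inf_{\bF\in\Pi_k(G)}\Rev(\mech,\bF),
\qquad
\R_k(G):=\sup_{\mech}\Guar(\mech),
\]
where the supremum is over all single-item auctions.

The map $p\mapsto\P[\Bin(n,p)\ge k]$ is a continuous increasing bijection of $[0,1]$. Hence $\Pi_k(G)$ has exactly one i.i.d.\ member, $\bF^*=(F^*)^n$, which we call the \emph{fitted model}. We assume that $F^*$ has a finite mean, so that optimal prices exist. Let $\OPT$ be the optimal single-item revenue under $\bF^*$. Clearly $\R_k(G)\le\OPT$.

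\paragraph{Labels.}
A \emph{label system} is a pair of vectors $(a,b)$ with $0\le b_i\le a_i\le1$. Each index $i\in[n]$ independently receives label $0$, $1$, or $2$, with probabilities $1-a_i$, $a_i-b_i$, and $b_i$. Let $X$ count the nonzero labels and let $Y$ count the labels equal to $2$. The counts without index $i$ are $X_{-i}$ and $Y_{-i}$. The system is \emph{matched with} $(\alpha,\beta)$ if
\[
\P[X\ge k]=\P[\Bin(n,\alpha)\ge k]
\qquad\text{and}\qquad
\P[Y\ge k]=\P[\Bin(n,\beta)\ge k].
\]
The pair $(\alpha,\beta)$ is a continuous function of $(a,b)$. We write $\P^*$ and $\E^*$ for the symmetric system $a_i\equiv\alpha$, $b_i\equiv\beta$.

Two nested upper half-lines of values define labels: a bidder's label is the number of them that contain her value. The events $X\ge k$ and $Y\ge k$ are then determined by $v_{(k)}$. So all $\bF\in\Pi_k(G)$ give systems matched with the same pair, and $\bF^*$ gives the symmetric one.

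We use four known facts about a sum $Z$ of independent Bernoulli variables.

\begin{fact}[{\citealp[Lemma 5.1]{TW}}]\label{f:marg}
If $Z$ has $n$ terms and $\P[Z\ge k]=\P[\Bin(n,p)\ge k]$, then $\P[Z\ge j]\ge\P[\Bin(n,p)\ge j]$ for all $j\le k$.
\end{fact}

\begin{fact}[Newton's inequalities]\label{f:lc}
If $Z$ has $N$ terms with parameters in $(0,1)$, then $\P[Z=m]/\P[Z=m-1]$ is strictly decreasing in $m\in[N]$. Consequently, for $0\le y<m\le N$, the ratio $\P[Z=m]/\P[Z=y]$ strictly increases when a parameter is raised or another such term is added.
\end{fact}

\begin{fact}[\citealp{Efron,Strassen}]\label{f:couple}
If $Z=m$ and $Z=m+1$ both have positive probability, then the sets of successful terms, conditioned on these two events, can be coupled so that the first is contained in the second.
\end{fact}

\begin{fact}[\citealp{JS}]\label{f:median}
If $j$ is an integer and $\E[Z]\ge j$, then $\P[Z\ge j]\ge1/2$.
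\end{fact}

\subsection{Mechanisms}

\paragraph{Flexible-Reserve Auction ($\FR$).}
This auction sells $k-1$ identical units to unit-demand bidders. We use it when $G$, and hence $F^*$, is continuous. Let $r(y)$ be the smallest maximizer of $p\,(1-F^*(p))$ over $p\ge y$. Rank the bids, breaking ties by index. Each of the first $k-1$ bidders who bids at least $r(v_{(k)})$ receives a unit and pays $r(v_{(k)})$.

Let $y_i$ be the $(k-1)$-th highest bid among the bidders other than $i$. Bidder $i$ loses if she bids below $r(y_i)$, wins if she bids above it, and pays $r(y_i)$ whenever she wins. So $\FR$ is DSIC and IR.

\paragraph{Myerson's Auction ($\Mye$).}
This is the optimal single-item auction for $\bF^*$ \citep{Myerson}, in the form used by \citet[Section 4]{TW}. The \emph{score} $\bar\varphi(v)$ of a bid is its ironed virtual value under $F^*$. A bid outside the support takes the score of the nearest support point below it, or $-\infty$ if there is none. Thus $\bar\varphi$ is nondecreasing. The highest nonnegative score wins, ties are broken by a uniformly random priority order, and the winner pays her critical bid. The revenue under $\bF^*$ is $\OPT$.

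For $c\ge0$, give each bidder the label $0$, $1$, or $2$ according as her score is below, equal to, or above $c$. Denote the counts by $X_c,Y_c$ and the matched pair by $(\alpha_c,\beta_c)$. Call $c$ a \emph{pool} if $0<\beta_c<\alpha_c$ and the interval $I_c:=\bar\varphi^{-1}(c)$ has length $|I_c|>0$. There are countably many pools. Define
\begin{equation}\label{eq:f}
f(X,Y):=\ind[Y\ge2]+\ind[Y=1]\Bigl(1-\frac1X\Bigr).
\end{equation}

\begin{claim}\label{c:pools}
We have $\sum_{c}|I_c|\,\E^*[f(X_c,Y_c)]\le\OPT$, and every $\bF\in\Pi_k(G)$ satisfies
\[
\Rev(\Mye,\bF)\ \ge\ \OPT+\sum_{c}|I_c|\,\bigl(\E[f(X_c,Y_c)]-\E^*[f(X_c,Y_c)]\bigr),
\]
where both sums are over pools.
\end{claim}

\begin{proof}
As in \citet[Section 4.2]{TW}, the revenue is $\int_0^\infty J_t\,dt$, where $J_t$ is the probability that there is a winner and that she would lose by bidding $t$. If $\bar\varphi(t)<0$, then $J_t$ is the probability of a sale. By Fact~\ref{f:marg}, it is smallest under $\bF^*$.

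Now let $c=\bar\varphi(t)\ge0$. After bidding $t$, the winner loses surely if $Y_c\ge2$, and never if $Y_c=0$. If $Y_c=1$, she loses unless she has the top priority among the $X_c$ nonzero labels. Hence $J_t=\E[f(X_c,Y_c)]$. If $\beta_c=0$, this vanishes under $\bF^*$. If $\beta_c=\alpha_c$, then Fact~\ref{f:marg} gives $J_t\ge\P[Y_c\ge2]\ge\P^*[Y_c\ge2]=\E^*[f(X_c,Y_c)]$. Only countably many $c$ have $\beta_c<\alpha_c$, so the remaining $t$ outside the pools form a null set. Integrating over $t$ proves both statements.
\end{proof}

\section[Non-Discriminatory Auctions]{Non-Discriminatory Auctions: $k\ge2$}\label{sec:fair}

In this section the seller has $k-1$ units, so $G$ is the distribution of the price in a uniform-price auction without a reserve.

\begin{definition}
An auction is \emph{non-discriminatory} if bidder $i$ receives nothing whenever $v_i<y_i$.
\end{definition}

Such an auction may randomize, and its prices may depend on all bids and on identities. For $k=2$, the class contains every auction that offers each bidder a price given by one symmetric function of the other bids. Indeed, if this price were below $y_i$, then a bid of $y_i$ would produce two winners.

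\begin{theorem}\label{thm:fair}
Let $2\le k\le n$ and let $G$ be continuous. Every non-discriminatory auction $\mech$ satisfies
\[
\Guar(\mech)\ \le\ \Rev(\mech,\bF^*)\ \le\ \Rev(\FR,\bF^*)\ =\ \Guar(\FR).
\]
In particular, $\FR$ is robustly optimal among non-discriminatory auctions.
\end{theorem}

The content of the theorem is the last equality, which needs a comparison of joint distributions.

\subsection{A Joint Comparison}

\begin{lemma}[Joint comparison]\label{lem:joint}
Let $2\le k\le n$, and let $h$ be nondecreasing on $\{0,1,\dots\}$ and constant from $k-1$ on. Every label system matched with $(\alpha,\beta)$ satisfies
\[
\E\bigl[h(Y)\ind[X\ge k]\bigr]\ \ge\ \E^*\bigl[h(Y)\ind[X\ge k]\bigr].
\]
\end{lemma}

Inequality~\eqref{eq:intro} is the case $h(y)=\ind[y\ge j]$, with the half-lines $[s,\infty)$ and $[t,\infty)$. The proof shows first that $a$ is proportional to $b$ at a minimizer, up to truncation at $1$, and then that $b$ is constant.

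\begin{proof}
Call the left-hand side $\Psi$. By continuity, we may assume that $h$ is strictly increasing on $\{0,\dots,k-1\}$ and that $0<b_i<a_i<1$ for all $i$. Then $0<\beta<\alpha<1$. Write $\theta_i:=b_i/a_i$.

If $n=k$, then $\prod_ia_i=\alpha^n$ and $\prod_i\theta_i=(\beta/\alpha)^n$. Given $X=n$, the count $Y$ is a Bernoulli sum with parameters $\theta_i$. By Fact~\ref{f:marg}, it stochastically dominates $\Bin(n,\beta/\alpha)$, and the lemma follows.

Let $n>k$, and fix $\varepsilon>0$ with $b\in[\varepsilon,1-\varepsilon]^n$. Replace $(a,b)$ by a minimizer of $\Psi$ over the compact set of systems that are matched with $(\alpha,\beta)$ and have $b\in[\varepsilon,1-\varepsilon]^n$. It suffices to show that some minimizer is symmetric. Call $i$ \emph{sure} if $a_i=1$. At most $k-1$ indices are sure, because $\alpha<1$.

Put $\Delta h(y):=h(y+1)-h(y)$, which is positive for $y\le k-2$ and zero otherwise. Define
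\begin{align*}
A_i&:=\frac{\partial\Psi/\partial a_i}{\partial\P[X\ge k]/\partial a_i}
=\E\bigl[h(Y_{-i})\mid X_{-i}=k-1\bigr],\\
B_i&:=\frac{\partial\Psi/\partial b_i}{\partial\P[Y\ge k]/\partial b_i}
=\frac{\E\bigl[\Delta h(Y_{-i})\ind[X_{-i}\ge k-1]\bigr]}{\P[Y_{-i}=k-1]}.
\end{align*}
Both denominators are positive. By the implicit function theorem, we can raise $a_i$ and lower $a_l$ while the system stays matched, provided that $a_i<1$ and $a_l>b_l$. This strictly decreases $\Psi$ if $A_i<A_l$. The same reasoning applies to two coordinates of $b$ and the ratios $B_i$. Whenever a pair $i,l$ is fixed, $X'$ and $Y'$ denote the counts over the other $n-2\ge k-1$ indices.

\smallskip\noindent\textit{Step 1: we may assume that $a_m=\min\{1,b_m/\theta\}$ for all $m$, for some $\theta<1$.}
Suppose first that exactly $k-1$ indices are sure. Then $X<k$ means that all other labels are $0$, so
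\[
\Psi=\E[h(Y)]-\P[X<k]\cdot\E[h(Y_{\mathrm{sure}})],
\]
where $Y_{\mathrm{sure}}$ counts the sure indices with label $2$. This depends on the other $a_m$ only through the constraint, which fixes the product of their complements. By the intermediate value theorem, we may choose them anew so that they have a common $\theta_m$. We do so in this case.

Let $l$ minimize $\theta_l$ over all indices, and let $i$ maximize $\theta_i$ over those that are not sure. Suppose that $\theta_l<\theta_i$. By the preceding choice, at most $k-2$ indices outside the pair are sure. So both of the following are defined:
\[
\rho:=\E[h(Y')\mid X'=k-1],
\qquad
\sigma(\theta):=\E\bigl[h(Y'+\Ber(\theta))\mid X'=k-2\bigr].
\]
The function $\sigma$ is strictly increasing. Given the set of nonzero labels, each of its members $m$ independently has label $2$ with probability $\theta_m$. By Fact~\ref{f:couple}, this set given $X'=k-1$ is obtained from the set given $X'=k-2$ by adding one index. The added index is not sure, so its $\theta_m$ lies in $[\theta_l,\theta_i]$. Therefore
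\[
\sigma(\theta_l)\le\rho\le\sigma(\theta_i),
\]
and at least one inequality is strict. Now $A_i$ is a weighted average of $\rho$ and $\sigma(\theta_l)$, and $A_l$ is a weighted average of $\rho$ and $\sigma(\theta_i)$. In each, the weight on $\sigma$ is positive. Hence $A_i<A_l$. Since $a_i<1$ and $\theta_l<1$, this contradicts minimality.

So all indices that are not sure share the minimum ratio $\theta$, which gives the stated form of $a$. We have $\theta<1$ because $\beta<\alpha$. In particular, $b_m<a_m$ for all $m$.

\smallskip\noindent\textit{Step 2: all $b_m$ are equal.}
Otherwise, let $b_i$ be largest and $b_l$ smallest. By Step~1, every point $(a_m,b_m)$ lies on the broken line
\[
(0,0)\ \longrightarrow\ (1,\theta)\ \longrightarrow\ (1,1).
\]
The point of $l$ comes strictly before that of $i$. It also comes strictly before $(1,\theta)$, because not all indices are sure. For a parameter pair $x$, let $X^x,Y^x$ be the counts obtained by adding an index with parameters $x$ to $X',Y'$. Set
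\[
Q(x):=\frac{\E\bigl[\Delta h(Y^x)\ind[X^x\ge k-1]\bigr]}{\P[Y^x=k-1]}.
\]
Then $B_i=Q(a_l,b_l)$ and $B_l=Q(a_i,b_i)$. We claim that
\begin{equation}\label{eq:Q}
Q(0,0)>Q(1,\theta)\ge Q(1,1).
\end{equation}
Since $Q$ is a ratio of affine functions with a positive denominator, \eqref{eq:Q} makes it strictly decreasing on the first segment and nonincreasing on the second. Thus $B_l<B_i$, and raising $b_l$ while lowering $b_i$ contradicts minimality.

For the second inequality in~\eqref{eq:Q}, it suffices to show that $Q(1,0)\ge Q(1,1)$. Let $W_y:=\P[Y'=y]$ and $\phi_y:=\P[X'\ge k-2\mid Y'=y]$. Then
\[
Q(1,0)=\sum_{y=0}^{k-2}\Delta h(y)\,\phi_y\frac{W_y}{W_{k-1}},
\qquad
Q(1,1)=\sum_{y=1}^{k-2}\Delta h(y)\,\phi_{y-1}\frac{W_{y-1}}{W_{k-2}}.
\]
Fact~\ref{f:lc} gives $W_{y-1}/W_{k-2}\le W_y/W_{k-1}$. Conditional on the set of labels equal to $2$, the count $X'$ is stochastically increasing in that set. So Fact~\ref{f:couple} gives $\phi_{y-1}\le\phi_y$, and the sums compare term by term.

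For the first inequality, consider the indices outside the pair. Let $s\le k-1$ of them be sure, and let $M$ count the nonzero labels among the remaining $N:=n-2-s$. Given $M=m$, we have $X'=s+m$, and $Y'$ is distributed as
\[
Z_m:=\Bin(m,\theta)+\sum_{j\text{ sure},\ j\ne i,l}\Ber(b_j).
\]
Let $m_0:=k-1-s\le N$. For $m\ge m_0$, put $\pi_m:=\P[Z_m=k-1]>0$ and $q_m:=\E[\Delta h(Z_m)]/\pi_m$. By Fact~\ref{f:lc}, $q_m$ is strictly decreasing. Counts $m<m_0$ contribute to neither the numerator nor the denominator of $Q$. Thus $Q(0,0)$ and $Q(1,\theta)$ are averages of $(q_m)_{m\ge m_0}$, with weights proportional to
\[
\P[M=m]\,\pi_m\qquad\text{and}\qquad\P[M=m-1]\,\pi_m,
\]
respectively. By Fact~\ref{f:lc}, the ratio of the second weight to the first is increasing in $m$, and it is infinite at $m=N+1$. So the second average is strictly smaller. This proves~\eqref{eq:Q}.

Steps~1 and~2 show that the minimizer is symmetric.
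\end{proof}

\subsection[Proof of the Optimality Theorem]{Proof of Theorem~\ref{thm:fair}}

\begin{proof}
The first inequality holds because $\bF^*\in\Pi_k(G)$. For the second, fix the bids of everyone but $i$. Bidder $i$ faces a DSIC and IR single-buyer mechanism that allocates nothing below $y_i$. By the payment identity of \citet{Myerson}, her payment is at most that of a mixture of posted prices $p\ge y_i$. Under $\bF^*$, her expected payment is thus at most $\max_{p\ge y_i}p\,(1-F^*(p))$. The auction $\FR$ attains this bound, since $F^*$ has no atoms.

It remains to show that $\bF^*$ minimizes the revenue of $\FR$. By continuity, the set $O:=\{y\ge0:r(y)>y\}$ is open in $[0,\infty)$. If $y\in O$, then $[y,r(y))\subseteq O$ and $r(y)\notin O$. So $O$ is a countable union of disjoint intervals with endpoints $s_\ell<t_\ell$, and $r=t_\ell$ on the $\ell$-th one. The total payment is $r(v_{(k)})\sum_{j<k}\ind[v_{(j)}\ge r(v_{(k)})]$. Since $G$ has no atoms, every $\bF\in\Pi_k(G)$ satisfies
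\begin{align*}
\Rev(\FR,\bF)={}&(k-1)\,\E\bigl[v_{(k)}\ind[v_{(k)}\notin O]\bigr]\\
&+\sum_\ell t_\ell\sum_{j<k}\Bigl(\P\bigl[v_{(j)}\ge t_\ell,\ v_{(k)}\ge s_\ell\bigr]-\P\bigl[v_{(k)}\ge t_\ell\bigr]\Bigr).
\end{align*}
The terms that involve only $v_{(k)}$ are determined by $G$. By Lemma~\ref{lem:joint}, each joint probability is smallest under $\bF^*$.
\end{proof}

\subsection{Discussion}

\paragraph{Fixed Reserves.}
If $p\,(1-F^*(p))$ is nonincreasing beyond the monopoly price $p^*$, then $r(y)=\max\{y,p^*\}$ and $\FR$ has a fixed reserve. In general, the reserve moves up to the most profitable price that the highest losing bid has not already passed.

\paragraph{Unknown Number of Bidders.}
Adding bidders with value zero changes neither $G$ nor the revenue of $\FR$. Hence Theorem~\ref{thm:fair} also holds when $n$ is only an upper bound on the number of bidders.

\paragraph{Failure of Full Stochastic Dominance.}
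Lemma~\ref{lem:joint} does not extend to all increasing events. For $n=k=2$, the system $a=(1,\frac14)$, $b=(\frac1{16},\frac14)$ is matched with $(\frac12,\frac18)$. The event that $Y\ge1$ or $X\ge2$ has probability $19/64$ in this system and $24/64$ in the symmetric one. This is why ironing requires a separate argument.

\section[Unrestricted Auctions: k at least 3]{Unrestricted Auctions: $k\ge3$}\label{sec:iron}

We return to a single item and allow every DSIC and IR auction.

\begin{theorem}\label{thm:iron}
Let $3\le k\le n$.
\begin{enumerate}
\item[(i)] If $\P_{v\sim G}[\bar\varphi(v)\ge c]\le1/20$ for every pool $c$, then
\[
\Guar(\Mye)=\R_k(G)=\OPT.
\]
\item[(ii)] If $k\ge13$, then, with no condition on the pools,
\[
\Guar(\Mye)\ \ge\ \Bigl(1-\frac1{k-\sqrt{6k}}\Bigr)\OPT.
\]
\end{enumerate}
\end{theorem}

For $k=n$, Myerson's auction always guarantees $\OPT$ \citep[Theorem 4.1]{TW}. We therefore assume that $k<n$. We have not optimized the constants.

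\subsection{A Comparison for Pools}

\begin{lemma}[Pool comparison]\label{lem:pool}
Let $3\le k<n$. Every label system that is matched with $(\alpha,\beta)$ and has $\P[X\ge k]\le1/20$ satisfies $\E[f(X,Y)]\ge\E^*[f(X,Y)]$.
\end{lemma}

We will replace the parameters of two indices by a common value while keeping the system matched. The right value is a shifted geometric mean, and the replacement lowers $\E[f]$ if the shift is small enough. The following claim bounds the shift. Its first step is closely related to results of \citet{DW}.

\begin{claim}\label{c:shift}
Let $3\le k<n$ and $\P[X\ge k]\le1/20$. Suppose that all $a_i\in(0,1)$ and that $a_1$ is the largest. Let $X'$ count the nonzero labels among the indices $3,\dots,n$. Then
\[
\kappa:=\frac{\P[X'=k-1]}{\P[X'=k-2]}\ \le\ \frac{\Lambda}{\Lambda+1},
\qquad\text{where }\Lambda:=\E[X'].
\]
\end{claim}

\begin{proof}
Put $j:=k-2\ge1$, and suppose first that $\Lambda\le j$. For $i\ge3$, let $\delta_i:=\P[X'_{-i}=j-1]-\P[X'_{-i}=j]$. The identity $m\,\P[X'=m]=\sum_{i\ge3}a_i\P[X'_{-i}=m-1]$, for $m=j$ and $m=j+1$, gives
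\begin{align*}
(j-\Lambda)\,\P[X'=j]&=\sum_{i\ge3}a_i(1-a_i)\delta_i,\\
\Lambda\,\P[X'=j]-(j+1)\,\P[X'=j+1]&=\sum_{i\ge3}a_i^2\delta_i.
\end{align*}
The first sum is nonnegative. By Fact~\ref{f:lc}, the ratio $\P[X'_{-i}=j]/\P[X'_{-i}=j-1]$ is smaller for indices with larger $a_i$. So there is $\tau>0$ such that $\bigl(\frac{a_i}{1-a_i}-\tau\bigr)\delta_i\ge0$ for all $i\ge3$. The second sum is therefore at least $\tau$ times the first. Hence $\kappa\le\Lambda/(j+1)\le\Lambda/(\Lambda+1)$.

Now let $\Lambda>j$, and suppose that the claim fails. Then $\kappa>(k-2)/(k-1)\ge1/2$. Write $w_m:=\P[X=m]$. Fact~\ref{f:lc} gives $w_{k-1}\ge\kappa w_{k-2}$. Because $a_1$ is the largest parameter, it also gives $\P[X_{-i}=k-1]\ge\kappa\,\P[X_{-i}=k-2]$ for every $i$. Multiplying by $a_i$ and summing, we get
\[
k\,w_k\ \ge\ \kappa\,(k-1)\,w_{k-1}\ >\ (k-2)\,w_{k-1}.
\]
Thus $w_{k-1}<3w_k$ and $w_{k-2}<6w_k$. By Fact~\ref{f:median},
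\[
\tfrac12\le\P[X\ge k-2]<10\,\P[X\ge k],
\]
which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
By continuity, we may assume that all parameters lie in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$. Consider the compact set of such systems that are matched with $(\alpha,\beta)$. Among the minimizers of $\E[f]$ on this set, choose one that minimizes $\sum_i(a_i+b_i)$. Suppose that it is not symmetric. Relabel so that $a_1$ is largest and $(a_2,b_2)\ne(a_1,b_1)$. Let $X',Y'$ be the counts over the indices $3,\dots,n$.

\smallskip\noindent\textit{Step 1: the replacement.}
Take $\kappa$ and $\Lambda$ from Claim~\ref{c:shift}, and let $\kappa':=\P[Y'=k-1]/\P[Y'=k-2]$. Fact~\ref{f:lc} gives $\kappa'\le\kappa$. Hence the shifts $\gamma:=\kappa/(1-\kappa)$ and $\gamma':=\kappa'/(1-\kappa')$ satisfy
\begin{equation}\label{eq:gamma}
0<\gamma'\le\gamma\le\Lambda.
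\end{equation}
As a function of $a_1$ and $a_2$,
\begin{align*}
\P[X\ge k]&=\P[X'\ge k]+\P[X'=k-1]\,(a_1+a_2-a_1a_2)+\P[X'=k-2]\,a_1a_2\\
&=\mathrm{const}+\P[X'=k-2]\,(1-\kappa)\,(a_1+\gamma)(a_2+\gamma),
\end{align*}
and similarly for $Y$. So the system stays matched if both indices receive the parameters
\[
\hat a:=\sqrt{(a_1+\gamma)(a_2+\gamma)}-\gamma,
\qquad
\hat b:=\sqrt{(b_1+\gamma')(b_2+\gamma')}-\gamma'.
\]
A shifted geometric mean lies between its two arguments. It is nondecreasing in each of them and in the shift. Hence $\varepsilon\le\hat b\le\hat a\le1-\varepsilon$.

Put $s_a:=a_1+a_2-2\hat a$ and $s_b:=b_1+b_2-2\hat b$. These are nonnegative and not both zero. For a contradiction, it thus suffices to show that $\E[f]$ does not increase. Put also $C:=a_1b_2+a_2b_1-2\hat a\hat b$. We have
\begin{equation}\label{eq:moves}
\hat a^2-a_1a_2=\gamma s_a,\qquad
\hat b^2-b_1b_2=\gamma's_b,\qquad
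C\ge-\gamma's_a-\gamma s_b.
\end{equation}
The inequality is the AM--GM inequality applied to $(a_1+\gamma)(b_2+\gamma')$ and $(a_2+\gamma)(b_1+\gamma')$.

\smallskip\noindent\textit{Step 2: the change in $\E[f]$.}
Let $d(m):=1/(m(m+1))$, and condition on $X'=m$ and on $Y'$. If $Y'\ge2$, then $f=1$. If $Y'=0$, the conditional mean of $f$ is
\begin{equation}\label{eq:zero}
\frac m{m+1}(b_1+b_2)+d(m+1)(a_1b_2+a_2b_1)-\frac m{m+2}\,b_1b_2.
\end{equation}
If $Y'=1$, the identity $1/\ell=\int_0^1u^{\ell-1}du$ shows that it is
\begin{equation}\label{eq:one}
1-\int_0^1u^{m-1}\prod_{i=1}^2\bigl(1-(1-u)a_i-ub_i\bigr)\,du.
\end{equation}
Both expressions appear in \citet[Lemma 4.1]{TW}. Define
\begin{align*}
D_0&:=\E\bigl[\ind[Y'=0]\,d(X'+1)\bigr],&
V_0&:=\E\Bigl[\ind[Y'=0]\,\frac{X'}{X'+1}\Bigr],\\
D_1&:=\E\bigl[\ind[Y'=1]\,d(X'+1)\bigr],&
V_1&:=\E\Bigl[\ind[Y'=1]\,\frac1{X'+1}\Bigr],
\end{align*}
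and $U:=\E[\ind[Y'=1]\,d(X')]\ge D_1$. Let $T_y$ be the amount by which the replacement lowers $\E[f\,\ind[Y'=y]]$. Expand \eqref{eq:zero} and \eqref{eq:one}, use \eqref{eq:moves}, and discard the nonnegative terms that come from $b_1b_2$. This gives
\begin{equation}\label{eq:T}
T_0\ge V_0s_b+D_0C,
\qquad
T_1\ge\bigl(U+\gamma(U-D_1)\bigr)s_a+V_1s_b-D_1C.
\end{equation}
Moreover, $T_1\ge0$. Indeed, by AM--GM, the product in \eqref{eq:one} is at most its value at the arithmetic means, and $\hat a,\hat b$ are at most those means.

If $C\ge0$, then $T_0\ge0$ as well, and we are done. If $C<0$ and $D_0\le D_1$, then adding the two bounds in \eqref{eq:T} gives $T_0+T_1\ge0$. In the remaining case, $D_0>D_1$, we use \eqref{eq:moves} and $\gamma\ge\gamma'$ to get
\begin{equation}\label{eq:last}
T_0+T_1\ \ge\ \bigl((1+\gamma')U-\gamma'D_0\bigr)s_a+\bigl(V_0+V_1-\gamma D_0\bigr)s_b.
\end{equation}

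\smallskip\noindent\textit{Step 3: both coefficients in \eqref{eq:last} are nonnegative.}
Summing over the index that carries label $2$,
\[
U=\sum_{i\ge3}b_i\,\P[Y'_{-i}=0]\;\E\bigl[d(X'_{-i}+1)\mid Y'_{-i}=0\bigr].
\]
The labels remain independent when conditioned on $Y'=0$. So $X'_{-i}$ has the same law given $Y'_{-i}=0$ as given $Y'=0$. Since $X'_{-i}\le X'$ and $d$ is decreasing, each conditional mean above is at least $D_0/\P[Y'=0]$. By Fact~\ref{f:lc},
\[
U\ \ge\ \frac{\P[Y'=1]}{\P[Y'=0]}\,D_0\ \ge\ \kappa'D_0\ =\ \frac{\gamma'}{1+\gamma'}\,D_0.
\]
For the second coefficient, write $V_0$ as a sum over the indices with label $1$, and $V_1$ as a sum over the index with label $2$. Then
\[
V_0+V_1=\sum_{i\ge3}\bigl((a_i-b_i)+b_i\bigr)\,\E\Bigl[\frac{\ind[Y'_{-i}=0]}{X'_{-i}+2}\Bigr]
\ \ge\ \Lambda\,\E\Bigl[\frac{\ind[Y'=0]}{X'+2}\Bigr]\ \ge\ \Lambda D_0\ \ge\ \gamma D_0,
\]
where the last step is \eqref{eq:gamma}. Thus $\E[f]$ does not increase. This contradiction shows that the minimizer is symmetric.
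\end{proof}

\subsection[Proof of the Ironing Theorem]{Proof of Theorem~\ref{thm:iron}}

\begin{proof}
We have $\P[X_c\ge k]=\P_{v\sim G}[\bar\varphi(v)\ge c]$. Part~(i) therefore follows from Claim~\ref{c:pools}, Lemma~\ref{lem:pool}, and $\R_k(G)\le\OPT$.

For part~(ii), let $\lambda:=k-\sqrt{6k}\ge4$ and $\alpha_0:=\lambda/n$. The Chernoff bound gives
\[
\P[\Bin(n,\alpha_0)\ge k]\le e^{-(k-\lambda)^2/(2k)}=e^{-3}<1/20.
\]
By Claim~\ref{c:pools}, it suffices to prove $\E[f]\ge(1-1/\lambda)\E^*[f]$ for every system matched with $(\alpha,\beta)$.

\smallskip\noindent\textit{Case (a): $\alpha\le\alpha_0$.} Lemma~\ref{lem:pool} applies directly.

\smallskip\noindent\textit{Case (b): $\beta\le\alpha_0<\alpha$.}
Move $a$ along the segment toward $b$ until the system is matched with $(\alpha_0,\beta)$. This does not increase $\E[f]$, because $f$ is nondecreasing in each label. By Lemma~\ref{lem:pool}, $\E[f]$ is then at least its value in the symmetric system $(\alpha_0,\beta)$. With $x:=1-\beta$ and $y:=1-\alpha_0$, that value is
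\[
1-x^n-n\beta\int_0^1\bigl(y+u(x-y)\bigr)^{n-1}du
\ =\ 1-x^n-\beta\sum_{i=0}^{n-1}x^iy^{n-1-i}.
\]
The sequences $x^i$ and $y^{n-1-i}$ are oppositely ordered. Chebyshev's sum inequality gives
\[
\beta\sum_{i=0}^{n-1}x^iy^{n-1-i}\ \le\ \frac\beta n\Bigl(\sum_{i=0}^{n-1}x^i\Bigr)\Bigl(\sum_{i=0}^{n-1}y^i\Bigr)\ \le\ \frac{1-x^n}{n\alpha_0}.
\]
Hence $\E[f]\ge(1-1/\lambda)(1-x^n)$. Finally, $\E^*[f]\le\P^*[Y\ge1]=1-x^n$.

\smallskip\noindent\textit{Case (c): $\beta>\alpha_0$.}
Let $z:=(n-1)\alpha_0\ge\lambda-1\ge3$. By Fact~\ref{f:marg},
\[
\E[f]\ \ge\ \P[\Bin(n,\alpha_0)\ge2]\ \ge\ 1-(1+z)e^{-z}\ \ge\ 1-\frac1{1+z}\ \ge\ 1-\frac1\lambda,
\]
and $\E^*[f]\le1$.
\end{proof}

\subsection{Tightness}\label{sec:tight}

\begin{proposition}\label{prop:tight}
Let $k\ge2$ and $\varepsilon>0$. Each of the following holds for some $n$ and some $G$ supported on two points.
\begin{enumerate}
\item[(a)] $\R_k(G)\le\Bigl(\dfrac{k+e/\sqrt k}{k+1}+\varepsilon\Bigr)\OPT$.
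\item[(b)] $\Guar(\Mye)\le\Bigl(\dfrac k{k+1}+\varepsilon\Bigr)\R_k(G)$.
\item[(c)] Every second-price auction with a fixed reserve guarantees at most $(\frac12+\varepsilon)\OPT$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $L,\mu>0$, and put $H:=L+1/\mu$, $K:=k+\lfloor\sqrt k\rfloor$, and $n:=N+K$. For $k\le m\le K$, consider the following market. There are $m$ bidders with value $L$. There are $N$ bidders who have value $H$ with probability $\mu/N$ and value $0$ otherwise. The others have value $0$. All these markets, and all their permutations, have the same $G$, supported on $\{L,H\}$.

Below, limits are taken as $N\to\infty$ and then $\mu\to0$. The fitted marginal puts mass $\beta$ on $H$ and the rest on $L$, where $n\beta\to\mu$ as $N\to\infty$. The scores are $H$ and $L-(H-L)\beta/(1-\beta)$, and the latter tends to $L$. Hence $\OPT\to1+L$. By Fact~\ref{f:marg}, posting the price $H$ guarantees $H(1-(1-\beta)^n)\to1$.

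Fix an auction. Let $t_m\in[0,1]$ be the probability that a bidder with bid $L$ wins when a uniformly random set of $m$ bidders bid $L$ and all others bid $0$. Let $P_0$ and $P_1$ be the probabilities that no value, or exactly one value, equals $H$ in the markets above. Then $P_1(H-L)\ge P_0$.

Permute market $m$ at random. If no value is $H$, IR bounds the expected revenue by $Lt_m$. If exactly one value is $H$, that bidder could report $L$, so her expected utility is at least $(H-L)t_{m+1}/(m+1)$. The total surplus never exceeds $H$. Therefore, for every $m$,
\begin{equation}\label{eq:tm}
\Guar(\mech)\ \le\ H(1-P_0)+P_0\Bigl(Lt_m-\frac{t_{m+1}}{m+1}\Bigr).
\end{equation}
Here $H(1-P_0)\to1$ and $P_0\to1$.

For (a), let $L=1/k$. Average \eqref{eq:tm} over $k\le m\le K$, with probability weights $\pi_m$ proportional to $k^m/m!$. Since $\pi_m/k=\pi_{m-1}/m$, the terms $t_{k+1},\dots,t_K$ cancel. This leaves $\R_k(G)\le H(1-P_0)+\pi_k/k$. There are at least $\sqrt k$ weights, and each is at least $\pi_k(1+1/\sqrt k)^{-\sqrt k}\ge\pi_k/e$. So $\pi_k\le e/\sqrt k$, and dividing by $\OPT\to1+1/k$ proves (a).

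For (b), Myerson's auction has $t_m=1$ for all $m$ once $N$ is large. By \eqref{eq:tm} with $m=k$, its guarantee is at most $1+L-1/(k+1)$ in the limit. The posted price $H$ guarantees $1$ in the limit, so it suffices to take $L$ small.

For (c), let $L=1$. Under $\bF^*$, a reserve of at most $L$ earns at most $L+(H-L)\P[v_{(2)}=H]\to1$. A higher reserve earns at most $H\,\P[v_{(1)}=H]\to1$. On the other hand, $\OPT\to2$.
\end{proof}

\subsection{Discussion}

\paragraph{The Cost of Heterogeneity.}
Theorem~\ref{thm:iron}(ii) and Proposition~\ref{prop:tight}(a) together give
\[
\inf_{n,G}\ \frac{\R_k(G)}{\OPT}\ =\ 1-\frac1k+O\bigl(k^{-3/2}\bigr).
\]
By part~(b), the worst-case ratio of $\Guar(\Mye)$ to $\R_k(G)$ has the same expansion. Part~(a) also shows that, for large $k$, some restriction on the pools is necessary in Theorem~\ref{thm:iron}(i).

\paragraph{Fixed Reserves.}
For i.i.d.\ bidders, the second-price auction with the best reserve earns at least half of the optimal revenue \citep[Chapter 4]{Hartline}. By \citet[Theorem 5.1]{TW}, it therefore guarantees $\OPT/2$. Combining this with Proposition~\ref{prop:tight}(c) and Theorem~\ref{thm:iron}(ii), its worst-case ratio to $\R_k(G)$ is $1/2+O(1/k)$. This answers their question about general intermediate order statistics asymptotically.

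\section[Unrestricted Auctions: k=2]{Unrestricted Auctions: $k=2$}

For the second-highest value, the joint comparison limits what ironing can lose. It also provides a second auction that earns twice this amount.

For a pool $c$, let $p_c:=\sup I_c$, which is finite because $\beta_c>0$. Define the auction $\mathcal A$ as follows. A bidder wins if and only if the highest score among the others is a pool $c$ and her own score exceeds $c$. She then pays $p_c$. There is at most one winner, and she pays her critical bid, so $\mathcal A$ is DSIC and IR.

\begin{theorem}\label{thm:two}
For $k=2$ and every $n\ge2$,
\[
\max\bigl\{\Guar(\Mye),\ \Guar(\mathcal A)\bigr\}\ \ge\ \tfrac23\,\OPT\ \ge\ \tfrac23\,\R_2(G).
\]
\end{theorem}

\begin{proof}
Let $S:=\sum_cp_c\,\P^*[Y_c=1,\,X_c\ge2]$, where the sum is over pools. For $\bF\in\Pi_2(G)$,
\[
\Rev(\mathcal A,\bF)=\sum_cp_c\bigl(\P[Y_c\ge1,\,X_c\ge2]-\P[Y_c\ge2]\bigr).
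\]
The last probability is determined by $G$. So Lemma~\ref{lem:joint} gives $\Guar(\mathcal A)=S$.

Next, let $g:=\frac12\ind[Y\ge2]+\frac12\ind[Y\ge1,\,X\ge2]$. By \eqref{eq:f},
\[
g\ \le\ f\ \le\ g+\tfrac12\ind[Y=1,\,X\ge2].
\]
Lemma~\ref{lem:joint} gives $\E[g]\ge\E^*[g]$, and hence $\E[f]-\E^*[f]\ge-\frac12\P^*[Y=1,\,X\ge2]$. Since $|I_c|\le p_c$, Claim~\ref{c:pools} yields $\Guar(\Mye)\ge\OPT-S/2$. Finally, $\max\{\OPT-S/2,\,S\}\ge\frac23\OPT$.
\end{proof}

The number $S$ is computed from $G$, so the seller knows which of the two auctions to run.

\section{Conclusion and Open Questions}

Designing for the i.i.d.\ model that fits the clearing prices does not require regularity. It is exactly optimal for non-discriminatory auctions when the price distribution is continuous. For $k\ge3$, it is exactly optimal among all auctions when the pools lie in the upper tail. Otherwise it loses at most a $(1+o(1))/k$ fraction of the predicted revenue, and no auction can avoid this loss. Several questions remain.

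\begin{itemize}
\item What is the exact optimum among all auctions when a pool extends below the upper tail? The proof of Proposition~\ref{prop:tight}(a) uses a mixture of markets of different sizes. This suggests that an optimal auction must infer the market structure from the losing bids.

\item Is $\R_k(G)\ge\frac k{k+1}\OPT$ for every $k$? Theorem~\ref{thm:two} proves this for $k=2$, and Theorem~\ref{thm:iron} proves it up to $O(k^{-3/2})$.

\item Does \eqref{eq:intro} extend to simultaneous lower bounds on all of $v_{(1)},\dots,v_{(k)}$? A positive answer would make the fitted model least favorable for a wider class of multi-unit auctions.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Allouah and Besbes(2020)]{AB}
A.~Allouah and O.~Besbes. Prior-independent optimal auctions. \emph{Management Science}, 66(10):4417--4432, 2020.

\bibitem[Anunrojwong(2026)]{Anu}
J.~Anunrojwong. Robust scale-free auctions. arXiv:2608.02479, 2026.

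\bibitem[Athey and Haile(2002)]{AH}
S.~Athey and P.~A. Haile. Identification of standard auction models. \emph{Econometrica}, 70(6):2107--2140, 2002.

\bibitem[Bon and P\u{a}lt\u{a}nea(2006)]{BP}
J.-L. Bon and E.~P\u{a}lt\u{a}nea. Comparison of order statistics in a random sequence to the same statistics with i.i.d.\ variables. \emph{ESAIM: Probability and Statistics}, 10:1--10, 2006.

\bibitem[Chen and Knyazev(2025)]{CK}
B.~Chen and D.~Knyazev. Optimal discrimination-free auctions. \emph{Management Science}, 72(3):2267--2283. Published online 2025.

\bibitem[Coey et~al.(2017)]{CLSW}
D.~Coey, B.~Larsen, K.~Sweeney, and C.~Waisman. Ascending auctions with bidder asymmetries. \emph{Quantitative Economics}, 8(1):181--200, 2017.

\bibitem[D\"umbgen and Wellner(2020)]{DW}
L.~D\"umbgen and J.~A. Wellner. The density ratio of Poisson binomial versus Poisson distributions. \emph{Statistics \& Probability Letters}, 165, 2020.

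\bibitem[Efron(1965)]{Efron}
B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Annals of Mathematical Statistics}, 36(1):272--279, 1965.

\bibitem[Hartline(2013)]{Hartline}
J.~D. Hartline. \emph{Mechanism Design and Approximation}. Book manuscript, 2013.

\bibitem[Hartline and Roughgarden(2009)]{HR}
J.~D. Hartline and T.~Roughgarden. Simple versus optimal mechanisms. In \emph{Proceedings of EC}, 2009.

\bibitem[He and Li(2022)]{HL}
W.~He and J.~Li. Correlation-robust auction design. \emph{Journal of Economic Theory}, 200, 2022.

\bibitem[Hoeffding(1956)]{Hoeffding}
W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics}, 27(3):713--721, 1956.

\bibitem[Jin et~al.(2020)]{JLTX}
Y.~Jin, P.~Lu, Z.~G. Tang, and T.~Xiao. Tight revenue gaps among simple mechanisms. \emph{SIAM Journal on Computing}, 49(5):927--958, 2020.

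\bibitem[Jogdeo and Samuels(1968)]{JS}
K.~Jogdeo and S.~M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Annals of Mathematical Statistics}, 39(4):1191--1195, 1968.

\bibitem[Ma(1997)]{Ma}
C.~Ma. A note on stochastic ordering of order statistics. \emph{Journal of Applied Probability}, 34(3):785--789, 1997.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Ronen(2001)]{Ronen}
A.~Ronen. On approximating optimal auctions. In \emph{Proceedings of EC}, 2001.

\bibitem[Strassen(1965)]{Strassen}
V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36(2):423--439, 1965.

\bibitem[Tang and Wang(2026)]{TW}
Z.~G. Tang and S.~Wang. Robust mechanism design with anonymous information. arXiv:2602.20429, 2026.

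\end{thebibliography}

\end{document}
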